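\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,dsfont,slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\one}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\coinf}{C_0^\infty}
\newcommand{\cinfb}{C^\infty_{\rm b}}
\newcommand{\WF}{\mathrm{WF}}
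\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\pagestyle{plain}

\title{A short construction of pure Hadamard states for Dirac fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hadamard states, Dirac equation, propagation of singularities, bounded geometry}
\subjclass[2010]{81T20, 35S05, 35Q41}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Stoskopf on pure Hadamard states for Dirac fields on spacetimes of bounded geometry. The state is defined by a closed formula involving only the Cauchy evolution and the Fourier transform in time, and it is pure and Hadamard on every even dimensional globally hyperbolic spin spacetime. In bounded geometry, an integration by parts identifies its covariances with pseudodifferential operators.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Dirac fields on curved spacetimes}
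On a globally hyperbolic spacetime $(M,g)$, the solutions of the Dirac equation carry a conserved positive scalar product, and the free Dirac field is described by the CAR algebra over this space \cite{Di}. Each orthogonal splitting $\one=P^++P^-$ of the Hilbert space of solutions defines a pure quasi-free state. On a static spacetime, splitting by the sign of the energy gives the vacuum.

Without a symmetry, the sign of the energy makes sense only at high frequencies. The \emph{Hadamard condition}, in the microlocal form due to Radzikowski \cite{R} and extended to spinors in \cite{Ho,SV}, asks that the two parts be singular only on the positive and on the negative energy shell, respectively. One therefore has to reconcile an exact algebraic condition with an asymptotic one.

\subsection{Known constructions of Hadamard states}
G\'erard and Stoskopf \cite[Thm.~6.9]{GS} obtained pure Hadamard states on spacetimes which, near a Cauchy surface $\Sigma$, are conformal to spacetimes of bounded geometry. Their projections belong to Shubin's uniform pseudodifferential calculus on $\Sigma$. They write the equation as $\p_t\phi=\ii H(t)\phi$ and open a spectral gap in $H(t)$ by a smoothing perturbation. They show that the spectral projections are pseudodifferential, using spectral invariance, a calculus with parameter and the results of \cite{ALNV}. Finally they conjugate these projections by a unitary $\e^{\ii R(t)}$, where $R$ solves a fixed point equation.

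For massless fields in dimension four with $\Sigma$ compact, Capoferri and Murro \cite{CM} obtain projections from a symbolic algorithm which needs no calculus with parameter, in the spirit of Capoferri and Vassiliev \cite{CV}.

On general spacetimes one can deform the metric to an ultrastatic one, following \cite{FNW}, see Murro and Volpe \cite{MV} and \cite[Thm.~7.2]{GS}. This requires a globally hyperbolic interpolating metric and the Hadamard property of the ultrastatic vacuum. Islam and Strohmaier \cite{IS} and Fewster and Strohmaier \cite{FS} start instead from Feynman parametrices built with Fourier integral operators, and restore positivity by smooth corrections.

Closest in form to our construction are the softened fermionic projector states of Fewster and Lang \cite{FL}, which combine ideas of Finster and Reintjes \cite{FR} and of Brum and Fredenhagen \cite{BF}. They are spectral projections of the indefinite spacetime pairing of solutions, weighted by a cutoff. Their Hadamard property is proved in \cite{FL} on ultrastatic slabs with compact Cauchy surface.

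\subsection{Content of this paper}
We reprove the theorem of \cite{GS} by writing down the state first and computing its symbol afterwards. Let $\cU(t,s)$ be the Cauchy evolution, let $\chi$ be a real test function of $t$ with $\int\chi^2dt=1$, and set
\begin{equation}\label{formula}
(Vf)(t)=\chi(t)\cU(t,0)f,\quad Q^\pm=V^*\one_{\rr^\pm}(D_t)V,\quad P^+=\one_{[\frac12,1]}(Q^+),\quad P^-=\one-P^+ .
\end{equation}
Since $V$ is an isometry, $Q^++Q^-=\one$. Hence $Q^\pm\geq\frac12$ on $\Ran P^\pm$, and $\Ran P^\pm\subset\Ran Q^\pm$. A vector in $\Ran Q^+$ is the Cauchy datum of a wave emitted by a source of positive frequency, so this wave is singular only on the positive energy shell. The same holds for $Q^-$ and the negative shell. This is the whole reason why $P^\pm$ define a pure Hadamard state (Thm.~\ref{thm-general}). No condition at spatial infinity and no deformation of the metric is involved.

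Bounded geometry serves only to show that $P^\pm$ belong to Shubin's calculus (Thm.~\ref{thm-main}). Since exact projections are already available, it suffices to solve the symbolic equations modulo smoothing operators and to compare the result with \eqref{formula}. The spectral gap, spectral invariance, the calculus with parameter and the unitary conjugation are no longer needed. The comparison also shows that the projections of \cite{GS} agree with ours modulo smoothing operators.

No result of \cite{GS} enters the proofs. We rely on standard material which is also needed there: the Cauchy problem, propagation of singularities, Gaussian coordinates in bounded geometry, and the rules for principal symbols.

To our knowledge, formula \eqref{formula} is new. Two auxiliary statements are not, although we prove them. Prop.~\ref{prop-criterion} is a version of a criterion of G\'erard, H\"afner and Wrochna \cite[Sect.~4]{GHW}, and its proof uses Hilbert space valued distributions as in \cite{SVW}. Lemma~\ref{lem-approx} is the classical recursion for almost invariant projections, see \cite{Co,Ne,PST,CV,CM}. Turning an approximate projection into an exact one by a spectral projection is also classical \cite{Ne,CV}. It is usually done by a contour integral through a spectral gap, which the inclusion of ranges makes unnecessary here.

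\subsection{Plan of the paper}
Sect.~\ref{sec2} collects the facts on Dirac fields that we need and expresses the Hadamard condition in terms of individual solutions. The state is constructed in Sect.~\ref{sec3}. In Sect.~\ref{sec4} we add the bounded geometry hypotheses and complete the proof of the main result, Thm.~\ref{thm-main}.

\subsection{Notations}
The signature is $(-,+,\dots,+)$ and $\dim M=1+d$ is even. Scalar products are antilinear in the first argument. We write $D_t=\ii^{-1}\p_t$, $\hat w(\tau)=\int\e^{-\ii t\tau}w(t)dt$ and $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$. The zero section of $T^*M$ is denoted by $o$. For an operator $T$, $\WF(T)'$ is the wavefront set of its kernel with the sign of the second covector reversed. Statements of \cite{GS} are numbered as in the arXiv version.

\section{Quantized Dirac fields}\label{sec2}

\subsection{Background}
Let $(M,g)$ be a globally hyperbolic spacetime with a spin structure. The spinor bundle $S(M)$ comes with a connection $\nabla^S$, a Clifford multiplication $\gamma$ and a Hermitian form $\beta$. Both $\gamma$ and $\beta$ are parallel, $\gamma(X)^2=g(X,X)$, $\gamma(X)^*\beta=-\beta\gamma(X)$, and $\ii\beta\gamma(X)>0$ for $X$ timelike and future directed. We consider
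\[
D=\slashed{D}+m,\qquad \slashed{D}=g^{ab}\gamma(e_a)\nabla^S_{e_b},
\]
where $m$ is a smooth endomorphism of $S(M)$ with $m^*\beta=\beta m$. Sections are paired by $(v_1|v_2)_M=\int_M\bar v_1\cdot\beta v_2\,dVol_g$.

\subsubsection{Cauchy problem}
We refer to \cite{Di,Ba} for the following facts. Let $\Sigma$ be a smooth spacelike Cauchy surface with future unit normal $n$. Let $S(\Sigma)=S(M)|_\Sigma$ and let $\rho_\Sigma$ be the restriction to $\Sigma$. Each smooth section $f$ of $S(\Sigma)$ is the restriction of a unique smooth solution $U_\Sigma f$ of $D\psi=0$, and supports propagate causally. For compactly supported data the scalar product
\begin{equation}\label{nu}
(f_1|f_2)_\nu=\ii\int_\Sigma\bar f_1\cdot\beta\gamma(n)f_2\,dVol_\Sigma
\end{equation}
is conserved, that is, it depends on the two solutions and not on the Cauchy surface. We denote the completion by $\cH_\Sigma$.

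Let $G=G_{\rm ret}-G_{\rm adv}$ be the causal propagator. The map $\rho_\Sigma G$ is continuous from $\coinf(M;S(M))$ to $\coinf(\Sigma;S(\Sigma))$, and Green's formula reads
\begin{equation}\label{green}
(\rho_\Sigma Gv|f)_\nu=\ii(v|U_\Sigma f)_M .
\end{equation}
Thus $U_\Sigma$ extends continuously to $\cH_\Sigma$, with values in the distributional solutions.

\subsubsection{Propagation of singularities}
Let $\cN\subset T^*M\setminus o$ be the set of null covectors. It is the disjoint union of the \emph{energy shells} $\cN^\pm$, on which $\pm\xi\cdot X>0$ for $X$ timelike and future directed. The bicharacteristics in $\cN$ are the lifts of the null geodesics, and each of them stays in one shell. Let $\cC\subset\cN\times\cN$ be the set of pairs of points lying on a common bicharacteristic. We use two classical facts.
\begin{itemize}
\item[(P1)] For a distributional section $\psi$ over an open subset of $M$, the set $\WF(\psi)\setminus\WF(D\psi)$ is a union of maximal bicharacteristic arcs of $\cN\setminus\WF(D\psi)$.
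\item[(P2)] $\WF(G)'\subset\cC$.
\end{itemize}
They follow from the same statements for the normally hyperbolic operator $D^2$, see \cite[Sect.~6]{DH} and, for vector bundles, \cite{De,SV}.

\subsection{Hadamard states}
The algebra of the Dirac field is the CAR algebra over $\coinf(\Sigma;S(\Sigma))$ with the scalar product \eqref{nu}. Let $c^\pm$ be orthogonal projections on $\cH_\Sigma$ with $c^++c^-=\one$. The associated Fock state is a \emph{pure} gauge invariant quasi-free state, see \cite[Sect.~17.2]{DG}. Its \emph{Cauchy surface covariances} are $\lambda^\pm_\Sigma=\ii\gamma(n)c^\pm$, and its \emph{spacetime covariances} $\Lambda^\pm$ are given by
\begin{equation}\label{Lambda}
(v_1|\Lambda^\pm v_2)_M=(T^\pm v_1|T^\pm v_2)_\nu,\qquad T^\pm:=c^\pm\rho_\Sigma G .
\end{equation}
By \eqref{green} we have $\Lambda^++\Lambda^-=\ii G$.

\begin{definition}
The state is a \emph{Hadamard state} if $\WF(\Lambda^\pm)'\subset\cC\cap(\cN^\pm\times\cN^\pm)$.
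\end{definition}

\subsection{Hadamard condition in terms of solutions}

\begin{proposition}\label{prop-criterion}
Let $c^\pm$ be as above, and assume that $\WF(U_\Sigma f)\subset\cN^\pm$ for all $f\in\Ran c^\pm$. Then $\ii\gamma(n)c^\pm$ are the Cauchy surface covariances of a pure Hadamard state.
\end{proposition}

\begin{proof}
For a test section $v$ supported in a chart, set $v_\xi=\e^{\ii x\cdot\xi}v$. By continuity, $\|T^\pm v_\xi\|_\nu$ grows at most polynomially in $\xi$.

Let $(x_0,\xi_0)\notin\cN^\pm\cup o$. Choose a neighborhood $O$ of $x_0$ and a closed conic neighborhood $\Gamma$ of $\xi_0$ such that $O\times\Gamma$ does not meet $\cN^\pm$, and let $\supp v\subset O$. For each $f\in\cH_\Sigma$, the function $(T^\pm v_\xi|f)_\nu=\ii(v_\xi|U_\Sigma c^\pm f)_M$ decays rapidly for $\xi\in\Gamma$. The uniform boundedness principle gives
\begin{equation}\label{uniform}
\|T^\pm v_\xi\|_\nu=\sup_{\|f\|_\nu\leq1}|(v_\xi|U_\Sigma c^\pm f)_M|=O(\langle\xi\rangle^{-\infty}),\qquad\xi\in\Gamma .
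\end{equation}
Using this in either argument of \eqref{Lambda}, together with the Cauchy--Schwarz inequality, we get
\[
\WF(\Lambda^\pm)'\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o).
\]
A wavefront set does not meet $o\times o$, so $\WF(\Lambda^+)'$ and $\WF(\Lambda^-)'$ are disjoint. Both are therefore contained in $\WF(\Lambda^++\Lambda^-)'=\WF(G)'$, and (P2) completes the proof.
\end{proof}

\section{Pure Hadamard states on arbitrary spacetimes}\label{sec3}

\subsection{Reduction of the Dirac equation}\label{sec3.1}
We call \emph{collar} of $\Sigma$ an open neighborhood of the form $I\times\Sigma$, with $I\ni0$ a bounded open interval and $\Sigma=\{0\}\times\Sigma$, on which
\begin{equation}\label{collar}
g=\e^{2u}\tilde g,\qquad\tilde g=-dt^2+h_t,
\end{equation}
$\p_t$ is future directed, and each $\Sigma_t=\{t\}\times\Sigma$ is a Cauchy surface of $M$. Every smooth spacelike Cauchy surface has a collar, by \cite[Thm.~1.2]{BS}. We fix one, and denote covectors on it by $(\tau,k)$.

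The metrics $g$ and $\tilde g$ have the same spinor bundle and the same form $\beta$, and $\tilde\gamma=\e^{-u}\gamma$. By conformal covariance, see \cite[Chap.~II, \S5]{LM},
\[
D=\e^{-\frac{d+2}{2}u}\tilde D\,\e^{\frac d2u},\qquad\tilde D=\slashed{D}_{\tilde g}+\e^um .
\]
We identify $S(M)|_{\Sigma_t}$ with $S(\Sigma)$ by $\tilde g$-parallel transport along the geodesic field $\p_t$. Then $\beta$ and $\gamma_0=\tilde\gamma(\p_t)$ do not depend on $t$, and
\[
\tilde D=-\gamma_0\p_t+L(t),\qquad L(t)=\sum_{a=1}^d\tilde\gamma(e_a)\tilde\nabla^S_{e_a}+\e^um,
\]
where $(e_a)$ is a local orthonormal frame for $h_t$. With $\mu=|h_t|^{1/4}|h_0|^{-1/4}$ we obtain
\begin{equation}\label{reduced}
\mu\gamma_0\tilde D\mu^{-1}=\p_t-\ii H(t),\qquad H(t):=\ii\mu\gamma_0L(t)\mu^{-1}-\ii\mu^{-1}(\p_t\mu).
\end{equation}
Thus $D\psi=0$ on the collar if and only if $\phi=\mu\e^{\frac d2u}\psi$ solves $D_t\phi=H(t)\phi$. The operator \eqref{reduced} differs from $D$ by invertible bundle maps, so (P1) applies to it. The principal symbol of $H(t)$ is $-\gamma_0\tilde\gamma(h_t^{-1}k)$, hence by the Clifford relations
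\begin{equation}\label{symbol}
\sigma_{\rm pr}(H)=|k|\,j,\qquad j^2=\one,\qquad|k|:=(k\cdot h_t^{-1}k)^{1/2}.
\end{equation}

In terms of $\phi$, the scalar product \eqref{nu} on $\Sigma_t$ is $\ii\int_\Sigma\bar\phi_1(t)\cdot\beta\gamma_0\phi_2(t)\,dVol_{h_0}$. Let $\cH$ be the corresponding $L^2$ space, which does not depend on $t$. Then $\e^{\frac d2u}:\cH_\Sigma\to\cH$ is unitary, where $u$ is evaluated at $t=0$. Since \eqref{nu} is conserved, the Cauchy evolution $\cU(t,s):\phi(s)\mapsto\phi(t)$ extends from $\coinf(\Sigma;S(\Sigma))$ to a strongly continuous family of unitaries on $\cH$. Differentiating the conservation law shows that $H(t)$ is symmetric, so $j=j^*$.

\subsection{Construction of the projections}
We introduce the vector spaces of \emph{positive and negative frequency data}
\[
\cY^\pm:=\{f\in\cH:\ \WF(U_\Sigma\e^{-\frac d2u}f)\subset\cN^\pm\}.
\]
Fix $\chi\in\coinf(I;\rr)$ with $\int\chi^2dt=1$. The map
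\[
V:\cH\to L^2(\rr;\cH),\qquad(Vf)(t)=\chi(t)\cU(t,0)f,
\]
is an isometry, with adjoint $V^*w=\int\chi(s)\cU(0,s)w(s)ds$.

\begin{lemma}\label{lem-source}
If $w\in L^2(\rr;\cH)$ and $\supp\hat w\subset\{\pm\tau\geq0\}$, then $V^*w\in\cY^\pm$.
\end{lemma}

\begin{proof}
We take the upper sign, the other case being identical. After a cutoff in a chart of $\Sigma$, the spacetime Fourier transform of $w$ is supported in the closed cone $\{\tau\geq0\}$. Hence $\WF(w)\subset\{\tau\geq0\}$ by \cite[Lemma~8.1.7]{H}, and $\WF(\chi w)\cap\cN^-=\emptyset$. The section
\[
\phi(t)=\int_{s<t}\chi(s)\cU(t,s)w(s)ds,\qquad t\in I,
\]
solves $(\p_t-\ii H)\phi=\chi w$ in the sense of distributions. It vanishes before $\supp\chi$ and equals $\cU(t,0)V^*w$ after $\supp\chi$.

Every bicharacteristic in $\cN^-$ crosses all the surfaces $\Sigma_t$. It enters the collar where $\phi=0$ and never meets $\WF(\chi w)$, so by (P1) it does not meet $\WF(\phi)$. Looking at times after $\supp\chi$, we see that it contains points outside the wavefront set of the solution $\psi=U_\Sigma\e^{-\frac d2u}V^*w$. By (P1) on $M$, $\WF(\psi)$ is a union of complete bicharacteristics. Therefore $\WF(\psi)\subset\cN^+$.
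\end{proof}

The operators $Q^\pm:=V^*\one_{\rr^\pm}(D_t)V$ satisfy $Q^\pm\geq0$ and $Q^++Q^-=\one$. We define the complementary orthogonal projections
\begin{equation}\label{defP}
P^+:=\one_{[\frac12,1]}(Q^+),\qquad P^-:=\one-P^+=\one_{]\frac12,1]}(Q^-).
\end{equation}
Let $F^\pm$ be the inverse of $Q^\pm$ on $\Ran P^\pm$, extended by $0$ on $\Ran P^\mp$. Then
\begin{equation}\label{factor}
P^\pm=Q^\pm F^\pm=F^\pm Q^\pm,\qquad\|F^\pm\|\leq2 .
\end{equation}

\subsection{Pure Hadamard states}

\begin{theorem}\label{thm-general}
Let $D$ be a Dirac operator on an even dimensional globally hyperbolic spacetime with a spin structure. For any collar and any $\chi$ as above, the maps
\[
\lambda_\Sigma^\pm=\ii\gamma(n)c^\pm,\qquad c^\pm=\e^{-\frac d2u}P^\pm\e^{\frac d2u},
\]
are the Cauchy surface covariances of a pure Hadamard state.
\end{theorem}

\begin{proof}
By \eqref{factor} and Lemma~\ref{lem-source} we have $\Ran P^\pm\subset\Ran Q^\pm\subset\cY^\pm$. Apply Prop.~\ref{prop-criterion}.
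\end{proof}

\begin{remark}
In the ultrastatic case with constant mass, $\cU(t,0)=\e^{\ii tH}$ and $Q^+=q(H)$, where $q(\lambda)=(2\pi)^{-1}\int_{-\lambda}^{\infty}|\hat\chi|^2d\tau$. The function $q$ is strictly increasing and $q(0)=\frac12$. Hence $P^+=\one_{[0,\infty[}(H)$, and we recover the vacuum for every $\chi$.
\end{remark}

\section{Spacetimes of bounded geometry}\label{sec4}

\subsection{Hypotheses}
Hypothesis (H) of \cite[Subsect.~4.5]{GS} is taken from \cite{GOW}. It requires in particular that, near $\Sigma$, one has $g=\e^{2u}\tilde g$, where $\tilde g$ and $\Sigma$ are of bounded geometry for some reference Riemannian metric. Hypothesis (M) requires that the mass term of the rescaled Dirac operator be bounded with all its derivatives.\footnote{By Subsect.~\ref{sec3.1} this mass term is $\e^um$. In \cite{GS} it is printed as $\e^{-u}m$, which corresponds to the opposite convention $\tilde g=\e^{2u}g$. The bound used there, to place $H(t)$ in the calculus, is the one stated here; compare hypothesis (M) of \cite{GOW}. Thm.~\ref{thm-general} needs no condition on $m$.}

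We use them only through \cite[Thm.~3.5, Prop.~3.7]{GOW}: the Gaussian normal coordinates of $\tilde g$ put $g$ in the form \eqref{collar} on a neighborhood $I\times\Sigma$ of $\Sigma$, with $I$ bounded, on which the hypotheses give
\begin{itemize}
\item[(BG)] $(\Sigma,h_0)$ is of bounded geometry, and $h_t$, $h_t^{-1}$ and $\e^um$ are bounded on $I\times\Sigma$ with all their derivatives.
\end{itemize}
Bounds refer to $dt^2+h_0$ and, for spinors, to $\tilde\nabla^S$ and $\ii\beta\gamma_0$.

This neighborhood is a collar. Indeed $h_0$ is complete and causal curves have bounded speed for $h_0$, so an inextendible causal curve of $I\times\Sigma$ meets every $\Sigma_t$. An inextendible causal curve of $M$ meets $\Sigma$ exactly once, so it passes through $I\times\Sigma$ exactly once. From now on we assume (BG).

\begin{lemma}\label{lem-bounded}
$S(\Sigma)$ is a bundle of bounded geometry, and the coefficients of $H(t)$ are bounded on $I\times\Sigma$ with all their derivatives.
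\end{lemma}

\begin{proof}
Take a bounded atlas of $(\Sigma,h_0)$ made of geodesic balls. Orthonormalize the oriented coordinate frames and transport them along $\p_t$. The transport equation $\p_te_a=-\frac12h_t^{-1}(\p_th_t)e_a$ is linear with bounded coefficients, and $I$ is bounded. Hence the frames and their connection coefficients $\Gamma^a_{bc}$ are bounded with all derivatives, uniformly in the chart.

The balls are simply connected, so the frames lift to spin frames, which are parallel along $\p_t$. Their transition functions are lifts to the compact group ${\rm Spin}(d)$ of ${\rm SO}(d)$-valued maps with bounded derivatives, and so have bounded derivatives as well. In these frames $\beta$, $\gamma_0$ and $\gamma_a=\tilde\gamma(e_a)$ are constant, and $\tilde\nabla^S_{e_b}=e_b+\frac14\Gamma^a_{bc}\gamma_a\gamma^c$. The claim on $H$ now follows from \eqref{reduced}.
\end{proof}

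\subsection{Pseudodifferential calculus}
Let $\cH^s$ be the Sobolev spaces of sections of $S(\Sigma)$, with norms $\|\cdot\|_s$ and $\cH^0=\cH$, and let $\cW^{-\infty}=\bigcap_sB(\cH^{-s},\cH^s)$. Shubin's class $\Psi^p$ consists of the quantizations of polyhomogeneous symbols of order $p$ whose estimates are uniform in a bounded atlas, plus the elements of $\cW^{-\infty}$. We set
\[
\cA^p:=\cinfb(I;\Psi^p),\qquad\cA^{-\infty}:=\cinfb(I;\cW^{-\infty}),
\]
where $\cinfb$ means smooth with all $t$-derivatives bounded. By Lemma~\ref{lem-bounded}, $H\in\cA^1$. We need only the basic rules of the calculus, see \cite{Sh,Ko} and \cite[Sect.~5]{GOW}, which apply entrywise in bounded trivializations.
\begin{itemize}
\item[(C1)] $\cA^p\cA^q\subset\cA^{p+q}$, and $\cA^p$ is stable under $\p_t$ and adjoints. Its elements map $\cH^s$ to $\cH^{s-p}$ uniformly in $t$, and $\bigcap_{p\in\nn}\cA^{-p}=\cA^{-\infty}$.
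\item[(C2)] The principal symbol $\sigma_p$ respects products and adjoints. It maps $\cA^p$ onto the uniformly bounded homogeneous symbols of degree $p$, with kernel $\cA^{p-1}$.
\item[(C3)] A series with terms $X_p\in\cA^{-p}$, $p\in\nn$, has an asymptotic sum in $\cA^0$. Uniformly elliptic operators have parametrices.
\end{itemize}

\subsection{Some preparations}
The Heisenberg derivative $\delta X:=\p_tX-\ii[H,X]$ is a derivation which commutes with adjoints. By \eqref{symbol},
\begin{equation}\label{delta}
\delta:\cA^p\to\cA^{p+1},\qquad\sigma_{p+1}(\delta X)=-\ii|k|\,[j,\sigma_p(X)].
\end{equation}

Choose $Y\in\cA^{1/2}$ with principal symbol $|k|^{1/2}\one$, and set $\epsilon=\one+Y^*Y\in\cA^1$. By ellipticity, $\epsilon(t)\geq\one$ is selfadjoint with domain $\cH^1$, and for $s\in\zz$ the norms $\|\epsilon(t)^sf\|_0$ and $\|f\|_s$ are equivalent, uniformly in $t$.

\begin{lemma}\label{lem-prep}
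Let $s\in\zz$.
\begin{enumerate}
\item $\cU(t,t')$ is bounded on $\cH^s$, uniformly in $t,t'\in I$.
\item For $\tau\leq0$ let $r=(\epsilon(t)-\tau)^{-1}$. Each $\p_t^lr$, $l\in\nn$, is $O(1)$ in $B(\cH^s,\cH^{s+1})$ and $O(\langle\tau\rangle^{-1})$ in $B(\cH^s)$, uniformly in $t$ and $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\geq0$ we have $\delta(\epsilon^s)\in\cA^s$ by \eqref{delta}. A smooth solution with compactly supported data thus satisfies $|\p_t\|\epsilon^s\phi\|_0^2|\leq2\|\epsilon^s\phi\|_0\|\delta(\epsilon^s)\phi\|_0\leq C\|\epsilon^s\phi\|_0^2$. Gronwall's inequality gives (1), and the case $s<0$ follows by duality. Statement (2) follows from the spectral theorem if $l=0$, and then from $\p_tr=-r(\p_t\epsilon)r$.
\end{proof}

\subsection{Approximate projections}

\begin{definition}\label{def-approx}
Two symmetric operators $\Pi^\pm\in\cA^0$ with $\Pi^++\Pi^-=\one$ are called \emph{approximate projections} if
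\[
\sigma_0(\Pi^\pm)=\tfrac12(\one\pm j),\qquad\Pi^+\Pi^-\in\cA^{-\infty},\qquad\delta\Pi^\pm\in\cA^{-\infty}.
\]
\end{definition}

\begin{lemma}\label{lem-approx}
Approximate projections exist.
\end{lemma}

\begin{proof}
We construct symmetric $J_p\in\cA^0$, $p\geq1$, with principal symbol $j$ and
\[
J_p^2-\one\in\cA^{-p},\qquad\delta J_p\in\cA^{1-p},\qquad J_{p+1}-J_p\in\cA^{-p}.
\]
By \eqref{delta}, any symmetric operator with principal symbol $j$ can serve as $J_1$. Given $J_p$, consider the Hermitian symbols $a=\sigma_{-p}(J_p^2-\one)$ and $b=\sigma_{1-p}(\delta J_p)$. Since $J_p$ commutes with $J_p^2-\one$, we have $ja=aj$. Applying $\sigma_{1-p}$ to $\delta(J_p^2-\one)=J_p(\delta J_p)+(\delta J_p)J_p$ then gives $jb=-bj$. Consequently
\[
x=-\tfrac12ja-\tfrac{\ii}{2}|k|^{-1}jb
\]
is Hermitian and satisfies $jx+xj=-a$ and $-\ii|k|[j,x]=-b$. Adding to $J_p$ a symmetric element of $\cA^{-p}$ with principal symbol $x$ cancels both $a$ and $b$, and defines $J_{p+1}$.

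By (C3) there is a symmetric $J$ with $J-J_p\in\cA^{-p}$ for all $p$. We take $\Pi^\pm=\frac12(\one\pm J)$.
\end{proof}

\subsection{Comparison with the exact projections}
We set $P^\pm(t):=\cU(t,0)P^\pm\cU(0,t)$, with $P^\pm$ defined in \eqref{defP}.

\begin{proposition}\label{prop-compare}
If $\Pi^\pm$ are approximate projections, then $P^\pm(\cdot)-\Pi^\pm\in\cA^{-\infty}$.
\end{proposition}

\begin{proof}
By Duhamel's formula and Lemma~\ref{lem-prep}~(1), the operator
\[
E(t):=\Pi^+(t)-\cU(t,0)\Pi^+(0)\cU(0,t)=\int_0^t\cU(t,s)(\delta\Pi^+)(s)\cU(s,t)ds
\]
is bounded in $\cW^{-\infty}$ for $t\in I$.

\emph{Step 1.} We show that
\begin{equation}\label{wrongsign}
\one_{\rr^\mp}(D_t)V\Pi^\pm(0):\cH^{-p}\to L^2(\rr;\cH)\ \hbox{ is bounded for all }p\in\nn .
\end{equation}
By \eqref{symbol}, $K:=H(\Pi^+-\Pi^-)-\epsilon$ belongs to $\cA^0$, and $H=\pm(\epsilon+K)+2H\Pi^\mp$. For $f\in\coinf(\Sigma;S(\Sigma))$, the solution $\phi(t)=\cU(t,0)\Pi^\pm(0)f$ therefore satisfies
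\[
\pm D_t\phi=(\epsilon+K)\phi+Rf,\qquad R=\pm2H\Pi^\mp(\Pi^\pm\mp E)\cU(t,0),
\]
and $R(t)$ is bounded in $\cW^{-\infty}$. We treat the upper sign; the other follows by changing $t$ into $-t$.

Let $\tau\leq0$, $\phi_\tau=\e^{-\ii t\tau}\phi$ and $r=(\epsilon-\tau)^{-1}$. The equation becomes
\[
\phi_\tau=r(D_t-K)\phi_\tau-\e^{-\ii t\tau}rRf .
\]
Set $B_0=\chi$ and $B_{l+1}=\ii\p_t(B_lr)-B_lrK$. Inserting the last identity and integrating by parts $p+1$ times, we get
\[
\widehat{\chi\phi}(\tau)=\int B_0\phi_\tau\,dt=\int B_{p+1}\phi_\tau\,dt-\sum_{l=0}^p\int\e^{-\ii t\tau}B_lrRf\,dt .
\]
Each $B_l$ is a finite sum of products of $l$ factors of the form $\p_t^{l'}r$ and of elements of $\cA^0$ independent of $\tau$. By Lemma~\ref{lem-prep}~(2), the operators $B_{p+1}:\cH^{-p}\to\cH$ and $B_lr:\cH\to\cH$ are $O(\langle\tau\rangle^{-1})$. Since $\|\phi(t)\|_{-p}+\|R(t)f\|_0\leq C\|f\|_{-p}$, we obtain
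\[
\|\widehat{\chi\phi}(\tau)\|_0\leq C_p\langle\tau\rangle^{-1}\|f\|_{-p},\qquad\tau\leq0 .
\]
As $\chi\phi=V\Pi^+(0)f$, Plancherel's theorem gives \eqref{wrongsign}.

\emph{Step 2.} Let $X(t)=P^+(t)-\Pi^+(t)=\Pi^-(t)-P^-(t)$. We have
\[
X(0)=P^+\Pi^-(0)-P^-\Pi^+(0),
\]
and $P^\pm=F^\pm V^*\one_{\rr^\pm}(D_t)V$ by \eqref{factor}. Hence \eqref{wrongsign} shows that $X(0):\cH^{-2p}\to\cH$ is bounded for all $p$. Being selfadjoint, $X(0)$ also maps $\cH$ to $\cH^{2p}$, and by interpolation it maps $\cH^{-p}$ to $\cH^p$. Thus $X(0)\in\cW^{-\infty}$.

It follows that $X(t)=\cU(t,0)X(0)\cU(0,t)-E(t)$ is bounded in $\cW^{-\infty}$. The equation $\p_tX=\ii[H,X]-\delta\Pi^+$ then shows by induction that the same holds for all its time derivatives.
\end{proof}

\subsection{Pure Hadamard states in Shubin's calculus}
Statements (1) to (4) below contain \cite[Prop.~6.8 and Thm.~6.9]{GS}. Statement (5) shows that the conclusion does not depend on how the projections are obtained. In particular it applies to the family constructed in \cite{GS}.

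\begin{theorem}\label{thm-main}
Assume {\rm (H)} and {\rm (M)}, or only {\rm (BG)}. Then:
\begin{enumerate}
\item $P^\pm(t)$ are complementary orthogonal projections, and $P^\pm(\cdot)\in\cinfb(I;\Psi^0)$ with principal symbol $\one_{\rr^\pm}(\sigma_{\rm pr}(H))$;
\item $\cU(t,s)P^\pm(s)=P^\pm(t)\cU(t,s)$ for $t,s\in I$;
\item $\WF(\cU(\cdot,s)P^\pm(s))'\subset(\cN^\pm\cup o)\times T^*\Sigma$ for $s\in I$;
\item $\lambda^\pm_\Sigma=\ii\gamma(n)\e^{-\frac d2u}P^\pm(0)\e^{\frac d2u}$ are the Cauchy surface covariances of a pure Hadamard state for $D$ on $M$;
\item if a family $\tilde P^\pm(t)$ satisfies {\rm (1)}, and satisfies {\rm (2)} modulo $\cinfb(I^2;\cW^{-\infty})$, then $\tilde P^\pm(\cdot)-P^\pm(\cdot)\in\cinfb(I;\cW^{-\infty})$, and {\rm (3)} and {\rm (4)} hold for $\tilde P^\pm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Lemma~\ref{lem-approx} and Prop.~\ref{prop-compare}, (2) holds by definition, and (4) is Thm.~\ref{thm-general}. For (3), write $\cU(\cdot,s)P^\pm(s)f=\cU(\cdot,0)P^\pm\cU(0,s)f$. By \eqref{uniform}, its localized Fourier transform decays rapidly away from $\cN^\pm$, uniformly for $\|f\|_0\leq1$. Taking $f=\e^{\ii k'\cdot y}f_0(y)$, with $f_0$ a test section in a chart of $\Sigma$, gives (3).

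For (5), we differentiate the approximate intertwining relation in $t$ at $t=s$ and find $\delta\tilde P^\pm\in\cA^{-\infty}$. So $\tilde P^\pm$ are approximate projections, and Prop.~\ref{prop-compare} gives the first claim, which implies (3) for $\tilde P^\pm$. Smooth elements of $\cH$ belong to $\cY^+\cap\cY^-$, hence $\Ran\tilde P^\pm(0)\subset\cY^\pm$. Prop.~\ref{prop-criterion} then gives (4) for $\tilde P^\pm$.
\end{proof}

\end{document}
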